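\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Emp}{}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sig}{\sigma}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tres}{\operatorname{res}^{\mathbb T}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tsymb}{[f_0,\dots,f_n]}

\begin{document}

\title{Toroidal reciprocity from curves and a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

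\begin{abstract}
We give a short proof, in every characteristic, of Soprounov's reciprocity theorems for tame symbols and residues on a complete toroidal variety. The classical laws on curves show that the local symbols and residues are the coefficients of a cycle. The numbers compared in the theorems are then the degree of a single map from this cycle to the boundary of a cube, computed at different corners. No higher-dimensional reciprocity law is assumed. The Gel'fond--Khovanskii sum formula and Khovanskii's product formula follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{Emp}
On a smooth complete curve $Y$ over an algebraically closed field, a rational 1-form $\eta$ and two non-zero rational functions $g_0,g_1$ satisfy
\begin{equation}\label{e:curve}
\sum_{x\in Y}\res_x\eta=0,\qquad \prod_{x\in Y}\langle g_0,g_1\rangle_x=1.
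\end{equation}
Here $\langle g_0,g_1\rangle_x=(-1)^{\alpha\beta}(g_0^\beta/g_1^\alpha)(x)$, where $\alpha,\beta$ are the orders of $g_0,g_1$ at $x$. These are the residue formula and Weil's reciprocity law \cite[Ch.~II, III]{Se}. On the projective line they give the power sums and the product of the roots of a polynomial.

Gel'fond and Khovanskii \cite{GK} and Khovanskii \cite{Kh} found the corresponding sum and product formulas for $n$ equations in $(\C^\times)^n$ whose Newton polytopes are in general position. Soprounov \cite{So} traced both to a statement about a complete toroidal pair $(X,D)$ of dimension $n$. Let $D$ be covered by $n$ pairs of disjoint divisors $D_i^+,D_i^-$, and suppose that the sets
$$S_\e=D_1^{\e_1}\cap\dots\cap D_n^{\e_n},\qquad \e\in\{\pm1\}^n,$$
consist of 0-dimensional strata. His two main theorems say that
$$\Big(\prod_{x\in S_\e}\tsymb_x^{c(x)}\Big)^{\e_1\cdots\e_n}
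\qquad\text{and}\qquad
\e_1\cdots\e_n\sum_{x\in S_\e}c(x)\tres_x\omega$$
do not depend on $\e$. The functions $f_i$ are invertible and the $n$-form $\omega$ is regular outside $D$. The integer $c(x)$, called the combinatorial coefficient, is a local mapping degree.

The proof in \cite{So} rewrites $c(x)$ as a signed count of flags, identifies the toroidal symbol and residue with those of Parshin \cite{P} at each flag, and invokes Parshin's theory for independence of local parameters and for reciprocity. Our purpose is to derive both theorems directly from \eqref{e:curve}. Applied to the 1-dimensional strata, \eqref{e:curve} says that the symbols, or the residues, form a cycle on the complex of strata. The covering maps this complex to the boundary of $[-1,1]^n$. The fibre over the corner $\e$ is $S_\e$, and the local degrees there are the $c(x)$ by their very definition. So the theorems say that a degree can be computed over any corner.

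We obtain slightly more: to compare two corners, the hypothesis on $S_\e$ is needed for those two only. This matters in the application (Remark~\ref{R:gaps}).
\end{Emp}

\begin{Emp}
Section~2 contains the degree argument. Sections~3 and~4 verify the cycle condition for symbols and for residues, and end with the main theorems (Theorems~\ref{T:symbol} and~\ref{T:residue}). Section~5 deduces the sum and product formulas over any algebraically closed field.
\end{Emp}

\begin{Emp}{\it Remarks.}
The closest earlier work is \cite{So}. We take from it the definitions and the idea of building characteristic maps on a barycentric subdivision, but we use none of its results. Local degrees enter the subject through the work of Gel'fond and Khovanskii. Their proof \cite{GK} is homological and works over $\C$; see also \cite{KM}. A map to the boundary of a simplex is used in \cite{So2} to compute toric residues.

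The cycle conditions are special cases of Parshin's laws, for which there are topological \cite{Ma} and $K$-theoretic \cite{MY} approaches. We prove the cases we need with three classical devices: the formal rules behind Milnor's tame symbol \cite{Mi}, lowering of poles by exact forms as in \cite{HA}, and the Cartier operator \cite{Ca}.
\end{Emp}

\begin{Emp}
Throughout, $k$ is an algebraically closed field, $X$ is a complete normal variety over $k$ of dimension $n\geq1$, and points are closed. Treating components separately, we assume $X$ irreducible and put $K=k(X)$. We write $dt/t$ for $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$. The support of a series is the set of exponents that occur in it.
\end{Emp}

\section{Balanced Functions and Combinatorial Coefficient}

\subsection{Toroidal pairs}
Let $D\subset X$ be a union of normal prime divisors. The pair $(X,D)$ is {\it toroidal} if at each point it is formally isomorphic to a {\it local model}, that is, to an affine toric variety with the complement of its torus, taken at some point. We assume this from now on. Let $k(X,D)$ be the group of invertible regular functions on the smooth variety $X\setminus D$, and $\Omega^n(X,D)$ the space of regular $n$-forms on it.

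A {\it closed stratum} is $X$ itself or an irreducible component of an intersection of components of $D$. Let $\St_d$ be the set of closed strata of dimension $d$. For $Z\in\St_d$, let $U_Z\subset K^\times$ consist of the functions whose divisor lies in $D$ near the generic point of $Z$. Put $M_Z=U_Z/\cO_{X,Z}^\times$, and let $\sig_Z\subset M_Z\otimes\R$ be the cone spanned by the image of $U_Z\cap\cO_{X,Z}$. We use the standard description of toroidal pairs \cite[Ch.~II, \S1]{KKMS}.

\begin{enumerate}
\item[(T1)] $Z$ is normal, $M_Z$ is a lattice of rank $n-d$, and $\sig_Z$ is a pointed rational polyhedral cone of full dimension. The closed strata $Z'\supset Z$ correspond, preserving inclusion, to the faces of $\sig_Z$. The face of $Z'$ has dimension $\dim Z'-d$. The quotient of $(M_Z,\sig_Z)$ by its span is $(M_{Z'},\sig_{Z'})$, compatibly with this correspondence.
\item[(T2)] If $x\in Z$ lies on no smaller closed stratum, a local model at $x$ gives an isomorphism
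$$\hO_{X,x}\cong k[[\,\Z_{\geq0}^d\times(\sig_Z\cap M_Z)\,]]$$
under which the closed strata through $x$ become the corresponding orbit closures. Each $m\in M_Z$ is the class of a function whose divisor lies in $D$ near $x$, and every such function is a unit of $\hO_{X,x}$ times the monomial with exponent $(0,m)$.
\end{enumerate}

(In \cite{KKMS}, $M_Z$ is defined by divisors that are Cartier along the whole open stratum. This is the same group, because in a local model an invariant divisor that is Cartier at the generic point of an orbit is Cartier along the orbit.)

Once a basis of $M_Z$ is chosen, elements of $\hO_{X,x}$ become series in {\it coordinates} $t_1,\dots,t_n$. Fix an arbitrary local model and basis at every point; the basis orients $M_x$ for $x\in\St_0$. Fix also an orientation of $M_Y$ for each $Y\in\St_1$. The proofs work for all such choices.

\subsection{Combinatorial coefficient}\label{S:cover}
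Let $D_i^\pm$, $1\leq i\leq n$, be unions of components of $D$ such that
\begin{equation}\label{e:cover}
D=\bigcup_{i=1}^n(D_i^+\cup D_i^-),\qquad D_i^+\cap D_i^-=\varnothing.
\end{equation}
Call $\e\in\{\pm1\}^n$ {\it admissible} if $S_\e=\bigcap_iD_i^{\e_i}$ is contained in $\St_0$. The hypothesis of \cite{So} is that every $\e$ is admissible.

Let $\e$ be admissible and $x\in S_\e$. Denote by $F_i$ the union of the facets of $\sig_x$ that correspond to components of $D_i^{\e_i}$. The sets $F_i$ cover $\p\sig_x$, and their only common point is $0$.

\begin{Def}\label{D:cc}
A {\it characteristic map} is a continuous germ $g:(\p\sig_x,0)\to(\p\R^n_{\geq0},0)$ whose $i$-th component has zero set $F_i$. Its local degree, for the boundary orientations, is the {\it combinatorial coefficient} $c(x)$.
\end{Def}

Characteristic maps form a convex set, so they all have the same degree.

\subsection{The map to the cube}
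Let $x\in\St_0$ lie on $Y\in\St_1$. Take a vector along the edge of $\sig_x$ corresponding to $Y$, followed by lifts of a positive basis of $M_Y$. Write $[x:Y]=\pm1$ for the orientation of this frame. A function $a$ from $\St_0$ to an abelian group $G$ is {\it balanced} if
$$\sum_{x\in Y\cap\St_0}[x:Y]\,a(x)=0\qquad\text{for all }Y\in\St_1.$$

\begin{Th}\label{T:cube}
If $a$ is balanced, then $\e_1\cdots\e_n\sum_{x\in S_\e}c(x)a(x)$ is the same for all admissible $\e$.
\end{Th}

\begin{proof}
For $n=1$ we have $c(x)=[x:X]$, and the assertion is the hypothesis. Let $n\geq2$. Let $\Sigma$ be the simplicial complex whose vertices are the closed strata other than $X$ and whose simplices are the chains of them under inclusion.

{\it The cycle.} Given $x\in\St_0$, choose for each closed stratum $Z\ni x$ a vector $b_Z$ in the relative interior of its face of $\sig_x$. The assignment $Z\mapsto b_Z$ identifies the star of $x$ in $\Sigma$ with a neighborhood of $0$ in $\p\sig_x$. Let $z_x$ be the fundamental chain of this oriented ball. Up to a sign depending only on $n$, its boundary is the sum of the simplices $Z_1\subset\dots\subset Z_{n-1}$ with $x\in Z_1$ and $\dim Z_i=i$, each taken with the sign of the frame $(b_{Z_1},\dots,b_{Z_{n-1}},b_X)$. This sign is $[x:Z_1]$ times the sign of the projection of the last $n-1$ vectors to $M_{Z_1}\otimes\R$. The latter sign is determined by the corresponding flag of faces of $\sig_{Z_1}$, so it does not depend on $x$. Since $a$ is balanced, $z=\sum_xa(x)z_x$ is a cycle.

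{\it The map.} Let $Q=[-1,1]^n$. Define $\Phi:\Sigma\to Q$ on vertices by $\Phi_i(Z)=\pm1$ if $Z\subset D_i^\pm$ and $\Phi_i(Z)=0$ otherwise, and extend linearly. In the interior of a simplex with largest vertex $Z$,
$$\Phi_i=\pm1\iff Z\subset D_i^\pm.$$
Three things follow. First, $\Phi(\Sigma)\subset\p Q$. Second, $\Phi^{-1}(\e)=S_\e$ for admissible $\e$. Third, on the star of $x\in S_\e$ the functions $1-\e_i\Phi_i$ form a characteristic map.

{\it The degree.} Write $\Phi_*[z]=\gamma\,[\p Q]$ in $H_{n-1}(\p Q;G)\cong G$. Passing to local homology at the corner $\e$ expresses $\gamma$ as the sum of the local degrees at the points $x\in S_\e$, weighted by $a(x)$. The chart $y\mapsto(1-\e_iy_i)_i$ has determinant $(-1)^n\e_1\cdots\e_n$. Hence
\[\gamma=(-1)^n\e_1\cdots\e_n\sum_{x\in S_\e}c(x)a(x).\qedhere\]
\end{proof}

\section{Reciprocity for the Symbol}

\subsection{Symbol of monomials}
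Let $f_i=c_it^{a_i}$, $0\leq i\leq n$, with $c_i\in k^\times$ and $a_i\in\Z^n$. In the matrix $(a_{il})$, let $A_i$ be the minor omitting row $i$, and $A_{ij}^l$ the minor omitting rows $i,j$ and column $l$. The {\it symbol} of these monomials is
$$\tsymb=(-1)^B\prod_{i=0}^nc_i^{(-1)^iA_i},\qquad B=\sum_l\sum_{i<j}a_{il}a_{jl}A_{ij}^l.$$
It equals $c_0^{A_0}$ if $f_0$ is constant, and it equals $1$ if no $f_i$ involves $t_1$.

\begin{Prop}\label{P:rules}
The symbol obeys the following rules.
\begin{enumerate}
\item[(a)] It is multiplicative in each entry, and exchanging two entries inverts it.
\item[(b)] $[f,f,f_2,\dots,f_n]=[-1,f,f_2,\dots,f_n]$.
\item[(c)] $[c_0t_1^\alpha,c_1t_1^\beta,f_2,\dots,f_n]=\big((-1)^{\alpha\beta}c_0^\beta c_1^{-\alpha}\big)^d$, where $d=\det(a_{il})_{i,l\geq2}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The product $\prod c_i^{(-1)^iA_i}$ is a determinant expanded along a column with entries in $k^\times$. The integer $B$ is multilinear in the rows and symmetric modulo $2$.

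(b) Here $a_0=a_1$ and $c_0=c_1$, so the product of the powers of the $c_i$ is $1$. In $B$ the terms with $i\geq2$ vanish, and for $j\geq2$ the terms $(0,j)$ and $(1,j)$ are equal. Thus $B\equiv\sum_la_{1l}A_{01}^l\equiv A_0\pmod 2$.

(c) We have $A_0=\beta d$, $A_1=\alpha d$ and $A_i=0$ for $i\geq2$. The only term of $B$ that can be non-zero is $a_{01}a_{11}A_{01}^1=\alpha\beta d$.
\end{proof}

\begin{Prop}\label{P:reduce}
Let a subgroup $U$ of the multiplicative group of a field be generated by a subgroup $H\ni-1$ and $r$ further elements. Rules {\rm(a)} and {\rm(b)} alone express a symbol with entries in $U$ as a product of powers of symbols whose first $n+1-r$ entries lie in $H$.
\end{Prop}

\begin{proof}
Expand until each entry lies in $H$ or is one of the $r$ generators. As long as a generator is repeated, replace one copy by $-1$. At most $r$ entries remain outside $H$; move them to the end.
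\end{proof}

\begin{Cor}\label{C:basis}
A change of basis of $\Z^n$ with determinant $\delta$ raises the symbol to the power $\delta$.
\end{Cor}

\begin{proof}
By Proposition~\ref{P:reduce} with $H=k^\times$ and $r=n$, we may assume $f_0$ constant. The symbol is then $c_0^{A_0}$, and $A_0$ is multiplied by $\delta$.
\end{proof}

\begin{Def}
Let $x\in\St_0$ and $f_0,\dots,f_n\in k(X,D)$. By (T2), $f_i=c_it^{a_i}\phi_i$ with $\phi_i\in\hO_{X,x}$ and $\phi_i(x)=1$. The {\it toroidal symbol} $\tsymb_x$ is the symbol of the monomials $c_it^{a_i}$.
\end{Def}

\subsection{Coordinates along a curve}\label{S:adapted}
Fix $Y\in\St_1$; by (T1) it is a smooth complete curve. Call coordinates at a point $x\in Y$ {\it adapted} if $\hO_{X,x}\subset k[[t_1,\dots,t_n]]$, restriction to $Y$ is the substitution $t_2=\dots=t_n=0$, and $t_1$ restricts to a local parameter of $Y$.

A change of basis always makes the coordinates adapted. Indeed, the dual cone of $\sig_Y$ has full dimension, so it contains a basis $\ell_2,\dots,\ell_n$ of the dual lattice. If $x\notin\St_0$, use these forms as coordinates on $M_Y$. If $x\in\St_0$, pull them back to $M_x$ and adjoin an integral form $\ell_1$ equal to $1$ on the primitive vector of the edge of $Y$. The sum $\ell_2+\dots+\ell_n$ is positive on the other edges, so adding a large multiple of it makes $\ell_1$ non-negative on $\sig_x$.

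Choose adapted coordinates at every $x\in Y$. They give embeddings
$$\cO_{X,Y}\subset R_x=k((t_1))[[t_2,\dots,t_n]],\qquad K\subset L_x=k((t_1))\dots((t_n)).$$
By (T1) and (T2), each $f\in U_Y$ has the form
\begin{equation}\label{e:unit}
f=\psi\,t_2^{a_2}\cdots t_n^{a_n},\qquad\psi\in R_x^\times,
\end{equation}
where $(a_2,\dots,a_n)$ is the class of $f$ in the basis of $M_Y$ chosen at $x$. Let $\delta_x=\pm1$ be the orientation of that basis. If $x\in\St_0$ and $M_x$ is oriented by the adapted basis, then $\delta_x=[x:Y]$. A bar will denote restriction to $Y$.

\subsection{Main theorem}

\begin{Th}\label{T:symbol}
Let $(X,D)$ be a complete toroidal pair with a covering \eqref{e:cover}, and let $f_0,\dots,f_n\in k(X,D)$. Then
$$\Big(\prod_{x\in S_\e}\tsymb_x^{c(x)}\Big)^{\e_1\cdots\e_n}$$
is the same for all admissible $\e$.
\end{Th}

\begin{proof}
By Theorem~\ref{T:cube} with $G=k^\times$, it suffices to show that $x\mapsto\tsymb_x$ is balanced. Fix $Y\in\St_1$. An element of $L_x^\times$ has a leading monomial, found by taking the lowest term in $t_n$, then in $t_{n-1}$, and so on; this operation is multiplicative. For $x\in Y$ and $g_0,\dots,g_n\in U_Y$, let $\{g_0,\dots,g_n\}_x$ be the symbol of the leading monomials, raised to the power $\delta_x$. It obeys rules (a) and (b). We claim that
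\begin{equation}\label{e:prod}
\prod_{x\in Y}\{g_0,\dots,g_n\}_x=1,
\end{equation}
with almost all factors equal to $1$.

The group $U_Y$ is generated by $\cO_{X,Y}^\times$ and $n-1$ further elements. Proposition~\ref{P:reduce}, applied at all $x$ at once, reduces us to the case $g_0,g_1\in\cO_{X,Y}^\times$. Then \eqref{e:unit} and rule (c) give
$$\{g_0,\dots,g_n\}_x=\langle\bar g_0,\bar g_1\rangle_x^{\,d},$$
where $d$ is the determinant of the classes of $g_2,\dots,g_n$ in the oriented lattice $M_Y$. As $d$ does not depend on $x$, \eqref{e:prod} follows from Weil's law.

Now take $g_i=f_i$. For $x\notin\St_0$ no leading monomial involves $t_1$, by (T2), so the factor is $1$. For $x\in\St_0$ the factor is $\tsymb_x^{[x:Y]}$, an expression independent of the basis by Corollary~\ref{C:basis}. So \eqref{e:prod} is the balancing condition at $Y$.
\end{proof}

\section{Reciprocity for the Residue}

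\subsection{Expansion of forms}\label{S:expand}
Take coordinates at a point $x$ as in (T2), and let $\theta_j=t_j\,\p/\p t_j$. Every rational $n$-form has an expansion $h\,dt/t$; for $g_0\,dg_1\wedge\dots\wedge dg_n$ it is given by $h=g_0\det(\theta_jg_i)$.

Near $x$ the set $D$ is the zero locus of one function $g$, which is a unit times a monomial with exponent in the interior of $\sig_Z$. Hence any $\omega\in\Omega^n(X,D)$ is a finite sum of forms
\begin{equation}\label{e:poles}
g^{-N}g_0\,dg_1\wedge\dots\wedge dg_n,\qquad g_i\in\cO_{X,x}.
\end{equation}
Its coefficient $h$ is therefore an element of $\hO_{X,x}$ divided by a monomial.

\begin{Def}
For $x\in\St_0$ and $\omega\in\Omega^n(X,D)$, the {\it toroidal residue} $\tres_x\omega$ is the constant term of $h$.
\end{Def}

A change of basis of $M_x$ multiplies $dt/t$, and so $\tres_x\omega$, by its determinant.

Now fix $Y\in\St_1$ and adapted coordinates as in Section~\ref{S:adapted}. For $x\in Y$ and an arbitrary rational $n$-form $\omega=h\,dt/t$, let $\rho_x(\omega)$ be $\delta_x$ times the constant term of $h\in L_x$.

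\begin{Prop}\label{P:rho}
For every $x\in Y$ the following hold.
\begin{enumerate}
\item[(a)] $\rho_x$ vanishes on exact forms.
\item[(b)] In characteristic $p>0$, $\rho_x(h^p\,du/u)=\rho_x(h\,du/u)^p$ for all $h\in K$ and $u_1,\dots,u_n\in K^\times$.
\item[(c)] Let $h\in\cO_{X,Y}$, $u_1\in\cO_{X,Y}^\times$ and $u_2,\dots,u_n\in U_Y$, and let $\delta$ be the determinant of the classes of $u_2,\dots,u_n$ in $M_Y$. Then
$$\rho_x(h\,du/u)=\delta\,\res_x(\bar h\,d\bar u_1/\bar u_1).$$
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The coefficient of an exact form is $\sum\theta_jh_j$ with $h_j\in L_x$, and this has no constant term.

For the other two parts write $du/u=J\,dt/t$, where $J=\det(\theta_ju_i/u_i)$.

(b) Over any field of characteristic $p$, the rule $h\,du/u\mapsto h^p\,du/u$ is a well-defined additive map from $n$-forms to $n$-forms modulo exact ones. This is the inverse Cartier operator \cite{Ca}. It exists because $g\mapsto g^{p-1}dg$ satisfies the Leibniz rule twisted by Frobenius, and is additive up to the differential of the integral polynomial $((g+g')^p-g^p-g'^p)/p$. Apply it over $L_x$, whose differentials have the basis $dt_1,\dots,dt_n$ because $t_1,\dots,t_n$ is a $p$-basis. From $h\,du/u=hJ\,dt/t$ we get $h^p\,du/u\equiv(hJ)^p\,dt/t$ modulo exact forms. Now take constant terms.

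(c) By \eqref{e:unit} the entries $\theta_ju_i/u_i$ lie in $R_x$. Put $t_2=\dots=t_n=0$. For $j\geq2$ the entry becomes the exponent of $t_j$ in \eqref{e:unit} for $u_i$, which is $0$ when $i=1$. The matrix is thus block triangular, and $hJ$ becomes $\delta_x\delta\,\bar h\,\theta_1\bar u_1/\bar u_1$. Take constant terms again.
\end{proof}

\subsection{Main theorem}

\begin{Th}\label{T:residue}
Let $(X,D)$ be a complete toroidal pair with a covering \eqref{e:cover}, and let $\omega\in\Omega^n(X,D)$. Then
$$\e_1\cdots\e_n\sum_{x\in S_\e}c(x)\tres_x\omega$$
is the same for all admissible $\e$.
\end{Th}

\begin{proof}
By Theorem~\ref{T:cube} with $G=k$, it suffices to show that $x\mapsto\tres_x\omega$ is balanced. Fix $Y\in\St_1$; we may assume that it contains a point $o\in\St_0$. For $x\in Y\cap\St_0$ we have $\rho_x(\omega)=[x:Y]\tres_x\omega$. At the other points of $Y$ we have $\rho_x(\omega)=0$: in \eqref{e:poles} the monomial of $g$ is free of $t_1$, while each $\theta_1g_i$ is divisible by $t_1$. So we must prove
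\begin{equation}\label{e:sum}
\sum_{x\in Y}\rho_x(\omega)=0.
\end{equation}

Let $t$ be the adapted coordinates at $o$, and $\sig=\sig_o$. By (T2) there are rational functions $u_i=\phi_it_i\in U_o$ with $\phi_i\in\hO_{X,o}$ and $\phi_i(o)=1$. The substitution $t^m\mapsto u^m$ changes each monomial by terms of higher order, so it is an automorphism of $\hO_{X,o}$. We may therefore expand functions and forms in $u$ just as in $t$. In particular $du/u\neq0$, so $du_1,\dots,du_n$ is a basis of the rational 1-forms, and the derivations $u_i\,\p/\p u_i$ preserve $K$. By \eqref{e:poles},
$$\omega=h\,du/u,\qquad h\in K,\qquad\supp h\subset b+\sig$$
for some $b\in\R^n$, where supports refer to the expansion in $u$. We prove \eqref{e:sum}, with almost all terms zero, for every form of this shape.

{\it Suppose first that $\supp h\subset\sig$.} Then $h\in K\cap\hO_{X,o}=\cO_{X,o}$. The class of $u_1$ in $M_Y$ is zero, so Proposition~\ref{P:rho}(c) applies. It turns \eqref{e:sum} into the residue formula for $\bar h\,d\bar u_1/\bar u_1$ on $Y$.

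It remains to move the support into $\sig$. This cone is defined by finitely many inequalities $\ell\geq0$, with $\ell$ an integral linear form, and each $\ell$ is bounded below on $\supp h$.

{\it Characteristic $0$.} Suppose one of the $\ell$ has minimum $-r<0$ on $\supp h$. Let $\theta$ be the derivation $u^m\mapsto\ell(m)u^m$, an integral combination of the $u_i\,\p/\p u_i$. Replace $h$ by $h+\theta h/r$. This adds an exact rational form to $\omega$, so no $\rho_x(\omega)$ changes. It deletes the terms with $\ell(m)=-r$ and creates no new exponents. After finitely many steps $\supp h\subset\sig$.

{\it Characteristic $p$.} The monomials $u^m$ with $0\leq m_i<p$ are independent over $K^p$, as their exponents differ modulo $p$. Since $[K:K^p]=p^n$, we can write $h=\sum h_m^pu^m$ with $h_m\in K$. For $m\neq0$ the form $h_m^pu^m\,du/u$ is exact. By Proposition~\ref{P:rho}(a) and (b),
$$\rho_x(\omega)=\rho_x(h_0\,du/u)^p\qquad\text{for all }x\in Y.$$
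So it suffices to prove \eqref{e:sum} with $h_0$ in place of $h$. The support of $h_0^p$ is $\supp h\cap p\Z^n$, whence $\supp h_0\subset b/p+\sig$. After enough repetitions every $\ell$ is greater than $-1$ on the support, which therefore lies in $\sig$.
\end{proof}

\section{Application to Developed Systems}

Let $f_1,\dots,f_n$ be Laurent polynomials in $n$ variables over $k$, with Newton polytopes $\D_1,\dots,\D_n$. Assume the collection is {\it developed}: no $\D_i$ is a point, and each non-zero linear form has a unique minimum point on at least one $\D_i$. Then $\D=\D_1+\dots+\D_n$ has dimension $n$. Each face $\G$ of $\D$ is uniquely a sum $\G_1+\dots+\G_n$ of faces of the $\D_i$, and if $\G\neq\D$ some $\G_i$ is a vertex.

Let $v=v_1+\dots+v_n$ be a vertex of $\D$, and $\sig_v$ the cone spanned by $\D-v$. Let $F_i$ be the union of the facets of $\sig_v$ coming from facets $\G$ for which $\G_i$ is a vertex. Definition~\ref{D:cc} gives an integer $c(v)$, taken to be $0$ if some $F_i$ is empty. Let $\lambda_it^{v_i}$ be the term of $f_i$ at $v_i$. For a monomial $f_0$, put $\tsymb_v=[f_0,\lambda_1t^{v_1},\dots,\lambda_nt^{v_n}]$. For a form $h\,dt/t$, where $hf_1\cdots f_n$ is a Laurent polynomial, let $\res_v$ be the constant term of $h$ when each $1/f_i$ is expanded as a geometric series beginning with $(\lambda_it^{v_i})^{-1}$.

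\begin{Th}[\cite{GK,Kh,So}]\label{T:roots}
Let $x$ run over the common zeros of $f_1,\dots,f_n$ in $(k^\times)^n$, with multiplicities $\mu(x)$. For a Laurent polynomial $f_0$,
$$\sum_x\mu(x)f_0(x)=(-1)^n\sum_vc(v)\res_v\Big(f_0\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}\Big).$$
For a non-zero Laurent monomial $f_0$,
$$\prod_xf_0(x)^{\mu(x)}=\prod_v\tsymb_v^{(-1)^nc(v)}.$$
\end{Th}

\begin{proof}
Let $X$ be the projective toric variety of $\D$. Let $D_i^+$ be the hypersurface given in the chart of each vertex $v$ by $g_i=f_i/t^{v_i}$. Let $D_i^-$ be the union of the invariant divisors whose facet has a vertex as its $i$-th summand; these sets cover the complement of the torus. On the orbit of a face $\G\ni v$, the function $g_i$ keeps only the terms coming from $\G_i$. In particular it equals $\lambda_i\neq0$ on $D_i^-$, so $D_i^+\cap D_i^-=\varnothing$. It follows that $\bigcap D_i^+$ is the set of roots in the torus. The set $\bigcap D_i^-$ consists of fixed points, since a face all of whose summands are vertices is a vertex.

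{\it Generic complex coefficients.} By Bertini's theorem on each orbit, the $g_i$ that vanish at a point have independent differentials along its orbit. Near that orbit $X$ is the product of the orbit and an affine toric variety, and these $g_i$ can replace some of the local coordinates of the first factor. So $X$ with $D=\bigcup(D_i^+\cup D_i^-)$ is toroidal, and the corners $\pm(1,\dots,1)$ are admissible. At a root $x$ use $f_1,\dots,f_n$ as coordinates. Then $c(x)=1$, and both the symbol and the residue equal $f_0(x)$. At a fixed point use the torus coordinates; the coefficient, symbol and residue are those of the vertex. Theorems~\ref{T:symbol} and~\ref{T:residue} give the two formulas.

{\it The general case.} Regard the coefficients of $f_0,\dots,f_n$ as indeterminates. Let $\Lambda$ be the ring they generate over $\Z$, with the vertex coefficients of $f_1,\dots,f_n$ inverted, and for the second formula also the coefficient of $f_0$. The right-hand sides belong to $\Lambda$.

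The first paragraph of the proof applies over $\Lambda$. It shows that the spectrum of $E=\Lambda[t^{\pm1}]/(f_1,\dots,f_n)$ is closed in the projective scheme $X_\Lambda$, so $E$ is finite over $\Lambda$. The $f_i$ thus form a regular sequence at each common zero in each fibre, and $E$ is flat \cite[Corollary to Theorem~22.5]{Mat}, hence locally free. The trace and the determinant of multiplication by $f_0$ on $E$ are therefore elements of $\Lambda$, and every homomorphism $\Lambda\to k$ takes them to the left-hand sides. Elements of $\Lambda$ that agree at generic complex points are equal.
\end{proof}

\begin{Rem}\label{R:gaps}
The deduction in \cite[\S5]{So} (arXiv version) treats all corners as admissible and a generic system as transversal. Both can fail. If $\D_1$ is a tetrahedron and $\D_2,\D_3$ are general segments, then $D_1^+\cap D_2^-\cap D_3^-$ contains a curve. In characteristic $p$, every system $a+bt_1=c+dt_1t_2^p=0$ with $abcd\neq0$ has a root of multiplicity $p$. The proof above avoids both difficulties, since it uses only two corners and needs transversality only over $\C$.
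\end{Rem}

\end{document}
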